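\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\Ex{{\rm I\!E}}
\def\Pr{{\rm I\!P}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\XI{\overline{X}_I}
\def\XC{\overline{X}_{I^c}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}
\title{Sharp tail bounds for the empirically standardized\\ likelihood ratio statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a one-dimensional exponential family, the signed root of the log likelihood ratio obeys the tail bound $\exp(-x^2/2)$ when the null parameter is known. Walther~(2022) asked whether this bound, or even a normal tail bound, survives when a subsample is assessed against a baseline that is estimated from the data. This paper answers both questions. The bound $\exp(-x^2/2)$ holds for all sample sizes and all $x>0$ in the binomial family, where it is attained, and in every family with a convex variance function, hence in every infinitely divisible family. It is false in general. The bound $(1+x^2/2)\exp(-x^2/2)$ always holds and is asymptotically attained for every pair of sample sizes. A normal tail bound holds in every family for $x$ up to a constant times the square root of the smaller sample size, and the order of this range is optimal.
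\end{abstract}

\section{Introduction}

A scan statistic compares the observations in a window with those outside of it, and a tail bound for this comparison translates directly into critical values, see Walther and Perry~(2021). Let $X_1,\ldots,X_n$ be i.i.d.\ $f_{\theta_0}$, where $f_\theta(y)=\exp(\theta y-A(\theta))h(y)$, $\theta\in\Theta$, is a nondegenerate natural exponential family on the real line which is regular, i.e.\ the natural parameter space $\Theta$ is open. Fix $1\le m<n$ and set $k:=n-m$. Write $\XI$ and $\XC$ for the means of the first $m$ and of the last $k$ observations. The statistic of interest is
$$
T:={\rm sgn}(\XI-\XC)\sqrt{2L},\qquad
L:=\log\frac{\sup_\theta\prod_{i\le m}f_\theta(X_i)\ \sup_\theta\prod_{i>m}f_\theta(X_i)}{\sup_\theta\prod_{i\le n}f_\theta(X_i)}.
$$
For Bernoulli and Poisson observations, $L$ is the statistic of Kulldorff~(1997).

The one-sample analog of $T$, which uses $\theta_0$, satisfies the two-sided bound $2\exp(-x^2/2)$, see Rivera and Walther~(2013), Walther~(2022) and Chardon et al.~(2026). For $T$ itself, Theorem~2(b) in Walther~(2022) gives
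\be\label{old}
\Pr(|T|>x)\le\begin{cases}(4+2x^2)\exp(-x^2/2)&\mbox{for } x>0,\\ (4+2e)\exp(-x^2/2)&\mbox{for } x\le (nC)^{1/6},\end{cases}
\ee
where $C$ depends on the family, on $\theta_0$ and on $m/n$. That paper leaves open whether $2\exp(-x^2/2)$ is a valid bound, and it poses the problem of gaining a further factor $1/x$. Related work treats sums of one-sample divergences uniformly in time (Kaufmann and Koolen~2021), the likelihood ratio at a fully specified parameter in logistic regression (Chardon et al.~2026), and $2\times2$ tables with given margins (Walther~2010, Harremo\"es~2014). It appears that (\ref{old}) has remained the best general bound for $T$.

Section~\ref{main} establishes the bound $2\exp(-x^2/2)$ for the standard families. Section~\ref{worst} shows that it fails in general and gives the asymptotically exact replacement. Section~\ref{normal} determines the range in which the factor $1/x$ can be gained. Exchanging the two samples changes the sign of $T$, so each upper bound below applies to the left tail as well.

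\section{The sub-Gaussian tail bound for binomial and infinitely divisible families}\label{main}

The variance function $V$ of the family is defined by $V(A'(\theta))=A''(\theta)$.

\begin{Theorem}\label{T1}
Suppose that (a) $V$ is convex, or (b) the family is binomial. Then for all $\theta_0\in\Theta$, $1\le m<n$ and $x>0$:
$$
\Pr(T\ge x)\le\exp\Bigl(-\frac{x^2}{2}\Bigr),\qquad\mbox{and hence}\qquad
\Pr\bigl(\sqrt{2L}\ge x\bigr)\le2\exp\Bigl(-\frac{x^2}{2}\Bigr).
$$
\end{Theorem}

Since $V'(A'(\theta))=(\log A'')'(\theta)$, condition (a) says that $A''$ is log-convex. This holds for every infinitely divisible family, because then $A''(\theta)=\sigma^2+\int y^2e^{\theta y}\,\Pi(dy)$ with a L\'evy measure $\Pi$. Thus the theorem covers the normal, Poisson, gamma, negative binomial, generalized hyperbolic secant and binomial families, which are all the families with a quadratic variance function (Morris~1982). The normal case is elementary, and the Poisson case also follows from the one-sample binomial bound by conditioning on the total.

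The constant is sharp. For Bernoulli observations with success probability $m/n$, the event $\{\XI=1,\XC=0\}$ has probability $(m/n)^m(k/n)^k$, which is the value of $e^{-L}$ on this event. So the one-sided bound is attained for every $m$ and $n$, and the two-sided bound is attained if $n=2m$.

\medskip
{\sl Remark:} Given the total, the same event has probability $1/\binom nm$. For $n=2m$ this exceeds $e^{-L}$ by a factor of order $\sqrt n$. Hence (b) is false for the permutation distribution. The proof shows that such an excess occurs only at the corners of the rejection region, and that it is offset by other values of the total.

\section{The worst case over all exponential families}\label{worst}

Some condition is needed in Theorem~\ref{T1}. Let $X_1,X_2$ be uniform on $\{\pm3,\pm4\}$, let $m=1$, and let $\phi$ be the Legendre transform of $A(\theta)=\log\Ex e^{\theta X_1}$. Then $\phi(4)=\log4$ and $\phi(3)\ge1-A(1/3)>0.42$, while $A(\theta)\ge\log\cosh(7\theta/2)$ gives $\phi(1/2)\le1/49$. So $L=\phi(X_1)+\phi(X_2)-2\phi(\overline X)>1.76$ whenever $|X_1-X_2|\ge7$. This event has probability $3/8>2e^{-1.76}$.

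The next theorem halves the first bound in (\ref{old}) and shows that the resulting leading term is exact. In particular, no constant multiple of $\exp(-x^2/2)$ is a valid bound in general, even if the constant may depend on the family and on the sample sizes.

\begin{Theorem}\label{T2}
\begin{itemize}
\item[(a)] For every family and all $\theta_0\in\Theta$, $1\le m<n$ and $x>0$:
$$\Pr(T\ge x)\le\Bigl(1+\frac{x^2}2\Bigr)\exp\Bigl(-\frac{x^2}2\Bigr).$$
\item[(b)] Consider the family of Lebesgue densities on $(-1,1)$ with $h(y)=(1-|y|)^{-1}\log^{-2}\frac{e}{1-|y|}$. Let $1\le m<n$ be arbitrary and choose $\theta_0$ such that $\Ex X_1=2m/n-1$. Then the ratio of the two sides in (a) tends to $1$ as $x\to\infty$.
\end{itemize}
\end{Theorem}

If $n=2m$, then $T$ is symmetric, so the two-sided bound $(2+x^2)\exp(-x^2/2)$ is asymptotically attained as well. The theorem does not determine the exact worst case at a fixed $x$.

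\section{Normal tail bounds in the large deviation range}\label{normal}

The following result improves the second bound in (\ref{old}) both in size and in the order of its range.

\begin{Theorem}\label{T3}
For every family and every $\theta_0\in\Theta$ there are constants $c,C>0$, not depending on $m$ and $n$, such that
$$
\Pr(T\ge x)\le\min\Bigl(1,\frac Cx\Bigr)\exp\Bigl(-\frac{x^2}2\Bigr)\qquad\mbox{for }0<x\le c\sqrt{\min(m,n-m)}.
$$
\end{Theorem}

The order of this range is optimal. For fair coin tosses and $n=2m$, the equality case in Section~\ref{main} gives $\Pr(T\ge x)=\exp(-x^2/2)$ at $x=\sqrt{4m\log2}$.

\section{Proofs}

Throughout, $t:=x^2/2$, $\alpha:=m/n$, $\nu:=mk/n$ and $\mu_0:=\Ex X_1$. Let $\phi(u):=\sup_\theta(\theta u-A(\theta))$. For $\mu\in A'(\Theta)$ write $\theta_\mu:=\phi'(\mu)$ and $K(u,\mu):=\phi(u)-\phi(\mu)-\theta_\mu(u-\mu)$. At $(\XI,\XC)=(u,v)$, with $z:=\alpha u+(1-\alpha)v$, one has for every such $\mu$
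\be\label{id}
L(u,v)=m\phi(u)+k\phi(v)-n\phi(z)=mK(u,\mu)+kK(v,\mu)-nK(z,\mu).
\ee
Set $K_+(u):=K(u,\mu_0)1(u>\mu_0)$ and $K_-(v):=K(v,\mu_0)1(v<\mu_0)$. The Chernoff bound, inverted as in Rivera and Walther~(2013) and Walther~(2022), states that for all real $y$
\be\label{ch}
\Pr\bigl(mK_+(\XI)\ge y\bigr)\le e^{-y},\qquad\Pr\bigl(kK_-(\XC)\ge y\bigr)\le e^{-y}.
\ee
The function $K(u,\mu)$ decreases as $\mu$ moves toward $u$. So taking for $\mu$ in (\ref{id}) the point of $[v,u]$ closest to $\mu_0$ gives
\be\label{pm}
L(u,v)\le mK_+(u)+kK_-(v)\qquad\mbox{if }u>v.
\ee
Finally, $T$ is unchanged by {\sl reflection}, i.e.\ by negating all observations and exchanging the two samples.

\subsection{Proof of Theorem~\ref{T1}(a)}

One may assume that $A'(\Theta)={\bf R}$. To see this, normalize $\theta_0=0$ and add $\sqrt\epsilon Z_i$ to $X_i$, with independent standard normal $Z_i$. This replaces $A$ by $A+\epsilon\theta^2/2$, which has a log-convex second derivative and mean range ${\bf R}$. Its Legendre transform satisfies $\phi_\epsilon\le\phi$, and $\liminf\phi_\epsilon(u_\epsilon)\ge\phi(u)$ if $u_\epsilon\to u$ as $\epsilon\to0$. If $u>v$, then $\phi$ is continuous at $z$. Hence $\liminf T_\epsilon\ge T$ on $\{T>0\}$, and the bound carries over by Fatou's lemma and continuity in $x$.

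By (\ref{id}) with $\mu=z$, each $z\in{\bf R}$ now determines a unique pair $u(z)>z>v(z)$ with pooled mean $z$ and $L=t$. This pair is smooth in $z$. Define $w=w(z)\in(0,1)$ by
\be\label{w}
\theta_z=w\theta_u+(1-w)\theta_v.
\ee
From $\partial_uL=m(\theta_u-\theta_z)$ and $\partial_vL=k(\theta_v-\theta_z)$ one gets $\alpha u'=w$ and $(1-\alpha)v'=1-w$. So $u$ and $v$ are increasing, and
$$
\gamma_1:=\frac{d\theta_u}{d\theta_z}=\frac{wV(z)}{\alpha V(u)},\qquad
\gamma_2:=\frac{d\theta_v}{d\theta_z}=\frac{(1-w)V(z)}{(1-\alpha)V(v)}.
$$

\begin{Lemma}\label{L1}
If $w(z)\ge\alpha$, then $\gamma_1(z)\le1$ and $w\ge\alpha$ on $[z,\infty)$.
\end{Lemma}

{\bf Proof of Lemma~\ref{L1}:} Let $V_-$, $V_+$ and $\overline V$ be the averages of $A''$ over $[\theta_v,\theta_z]$, $[\theta_z,\theta_u]$ and $[\theta_v,\theta_u]$. Then $\alpha=(z-v)/(u-v)=wV_-/\overline V$. Thus $w\ge\alpha$ means $V_-\le\overline V\le V_+$, and
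$$\gamma_1=\frac{\overline V/V(u)}{V_-/V(z)}.$$
Write $g:=\log A''$. The numerator and the denominator are the values of
$$\lambda\mapsto\int_0^1\exp\bigl(g(\theta_v+y\lambda)-g(\theta_v+\lambda)\bigr)dy$$
at $\theta_u-\theta_v$ and at $\theta_z-\theta_v$. If $g'(\theta_z)\ge0$, then this function is nonincreasing between these points, since there $yg'(\theta_v+y\lambda)\le g'(\theta_v+\lambda)$. If $g'(\theta_z)<0$, then convexity of $A''$ gives $V(z)\le V_-\le\overline V\le V_+\le(V(z)+V(u))/2$, and so $\overline V\le V(u)$. In both cases $\gamma_1\le1$.

As $A''$ is analytic and log-convex, it is either constant, in which case $w\equiv\alpha$, or strictly convex. In the latter case consider a point with $w=\alpha$, i.e.\ $V_-=V_+$. Then $V(z)<V(u)$, as otherwise $V_+<V(z)<V_-$, and likewise $V(z)<V(v)$. So $\gamma_1,\gamma_2<1$, and differentiating (\ref{w}) gives $(\theta_u-\theta_v)\,dw/d\theta_z=1-w\gamma_1-(1-w)\gamma_2>0$. Thus $w$ can cross $\alpha$ only upward. $\hfill\Box$

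\medskip
Reflection replaces $(w,\alpha)$ by $(1-w,1-\alpha)$, so one may assume $w_0:=w(\mu_0)\ge\alpha$. Set $u_0:=u(\mu_0)$ and $v_0:=v(\mu_0)$. The key inequality is
\be\label{key}
\Delta(z):=nK(z,\mu_0)-mK(u(z),u_0)\ge0\qquad\mbox{for all }z.
\ee
One has $\Delta(\mu_0)=0$ and $\Delta'(z)/n=\theta_z-\theta_0-w(\theta_u-\theta_{u_0})$. By Lemma~\ref{L1}, the set $\{w\ge\alpha\}$ is an interval containing $[\mu_0,\infty)$ on which $|\theta_u-\theta_{u_0}|\le|\theta_z-\theta_0|$. So there $\Delta'$ has the sign of $z-\mu_0$. Off this interval $z<\mu_0$ and $w<w_0$, and (\ref{w}) gives
$$
\Delta'(z)/n=w\theta_{u_0}+(1-w)\theta_v-\theta_0\le(w-w_0)(\theta_{u_0}-\theta_{v_0})<0.
$$
This proves (\ref{key}).

The function $\Lambda(u):=mK(u,\mu_0)-mK(u,u_0)$ is affine and increasing. Since $\Lambda(\XI)$ is a log likelihood ratio, $\Ex\exp\Lambda(\XI)=1$. By (\ref{id}) and (\ref{key}),
\be\label{cover}
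\Lambda(u)+kK_-(v)\ge t
\ee
holds at all points $(u(z),v(z))$ with $v(z)\le\mu_0$. It then holds on the rest of the curve as well, by comparison with the point where $v(z)=\mu_0$. Every $(u,v)$ with $T\ge x$ and pooled mean $z$ has $u\ge u(z)$ and $v\le v(z)$, so it satisfies (\ref{cover}) too. Conditioning on $\XI$ and using (\ref{ch}) gives $\Pr(T\ge x)\le\Ex\exp(\Lambda(\XI)-t)=e^{-t}$. $\hfill\Box$

\subsection{Proof of Theorem~\ref{T1}(b)}

Splitting binomial observations into single trials does not change $T$. So let the $X_i$ be Bernoulli$(p)$ and assume $m\le k$ by reflection. A {\sl table} $(a,b)$ records $a$ failures in the first sample and $b$ successes in the second. Associated with it are
$$
s:=m-a,\quad d:=k-b,\quad N:=s+b,\quad M:=a+d,\quad\zeta:=\frac am+\frac bk,\quad\delta:=\frac{sd-ab}n=\nu(1-\zeta).
$$
Call $N$ the {\sl total}. The expected counts given the margins are $a+\delta=mM/n$, $b+\delta=kN/n$, $s-\delta$ and $d-\delta$. Further, $dN=bM+n\delta$ and $sM=aN+n\delta$.

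In this subsection $L$ is regarded as a function of real $(a,b)$. With $\ell(y):=y\log y$,
$$
L(a,b)=\ell(s)+\ell(a)+\ell(b)+\ell(d)+\ell(n)-\ell(m)-\ell(k)-\ell(N)-\ell(M).
$$
It is convex, by joint convexity of the relative entropy, and it decreases in both arguments where $\delta>0$. So the set $R:=\{\delta>0,\,L\ge t\}$ of tables with $T\ge x$ is closed under decreasing $a$ or $b$. Its maximal elements will be called {\sl corners}. The claim is that $F:=e^t\,\Pr(R)\le1$.

Set $\beta(j):=j^je^{-j}/j!$, which is decreasing in $j\ge0$, and $\beta_m(a):=\beta(a)\beta(m-a)/\beta(m)$. Let $S:=\sum_{i\le n}X_i$ and $H_j:=e^{-nK(j/n,p)}=\inf_\lambda\Ex e^{\lambda(S-j)}\le1$. Then
\be\label{point}
B_j:=\Pr(S=j)=\beta_n(j)H_j,\qquad\Pr\bigl(\mbox{table }(a,b)\bigr)=\beta_m(a)\beta_k(b)e^{-L(a,b)}H_N.
\ee
By Binet's form of Stirling's formula, $\beta(j)=(2\pi j)^{-1/2}e^{-r(j)}$ for $j\ge1$, where $r$ is decreasing and convex with $0<r(j)<1/(12j)$. In particular
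\be\label{st}
\bigl(2\pi(j+\tfrac15)\bigr)^{-1/2}\le\beta(j)\le(2\pi j)^{-1/2},\qquad\beta_m(a)\le\beta(a)\sqrt{m/s}.
\ee
The Abel-type identity $\sum_{i=0}^J\binom Ji i^i(J-i)^{J-i}=J!\sum_{i=0}^JJ^i/i!$ (Riordan~1968, Ch.~1) gives the equality in
\be\label{ram}
\sum_{i=1}^J\beta(i)\beta(J-i)=\Pr\bigl({\rm Poisson}(J)<J\bigr)\le\frac12-\frac{\beta(J)}3,\qquad J\ge1.
\ee
The inequality is Ramanujan's and was proved by Szeg\H{o} and Watson, see Choi~(1994).

For a table with $\delta>0$ let $\tau(a,b):=\Pr(m\XI\ge s\mid S=N)$ and $\rho(a,b):=\tau(a,b)e^{L(a,b)}$. Pearson's statistic is $\chi^2=n\delta^2/((a+\delta)(b+\delta))$. Consecutive terms in the hypergeometric tail $\tau$ have ratio at most $ab/(sd)$, so
\be\label{geo}
\rho(a,b)\le\frac{\beta_m(a)\beta_k(b)}{\beta_n(N)}\,\frac{sd}{n\delta}.
\ee

\begin{Lemma}\label{L2}
Consider a table with $\delta>0$, and set $g:=\delta/(ab)$ if $a,b\ge1$.
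\begin{itemize}
\item[(a)] $\rho(0,b)^2\le\frac{kN}{nb}=1+\frac\delta b$ for $b\ge1$, and $\rho(a,0)^2\le\frac{mM}{na}=1+\frac\delta a$ for $a\ge1$.
\item[(b)] If $a,b\ge1$, then
$$2\pi\rho(a,b)^2\le\frac{(a+\delta)(b+\delta)}{ab\delta}+\frac1{\chi^2}=g+\frac1a+\frac1b+\frac1\delta+\frac1{\chi^2},$$
and this is at most $g+3$ if $g\ge2$.
\item[(c)] If $a,b\ge1$ and $g\le3$, then $\rho(a,b)\le1$.
\item[(d)] For $b\ge1$ and for $a\ge1$, respectively,
$$\frac{\tau(a,b-1)}{\tau(a,b)}\le\frac{bM}{dN}\le\frac b{b+\delta},\qquad\frac{\tau(a-1,b)}{\tau(a,b)}\le\frac{aN}{sM}\le\frac a{a+\delta},$$
and $\tau(a,b-1)$ and $\tau(a-1,b)$ are at most $e^{-L(a,b)}$. They are at most $\frac14e^{-L(a,b)}$ if $a,b\ge1$ and $g>3$.
\end{itemize}
\end{Lemma}

{\bf Proof of Lemma~\ref{L2}:} Insert Stirling's formula in (\ref{geo}). For $\rho(0,b)$ the remainders can be dropped because $r(b)-r(b+m)\ge r(k)-r(k+m)$, and $\rho(a,0)$ is symmetric. In (b) they can be dropped because $r(s)+r(a)+r(b)+r(d)\ge r(m)+r(M)+r(N)+r(k)$. This leaves
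$$2\pi\rho^2\le\frac{(a+\delta)(b+\delta)}{ab\delta^2}\cdot\frac{sd}n,\qquad\mbox{where }\frac{sd}n=\delta+\frac{ab}n.$$
If $g\ge2$, then $\delta\ge2\max(a,b)$ and $n\ge4\delta\ge8$, so $1/\delta+1/\chi^2\le\frac12+\frac9{32}<1$.

For (c) it remains to consider $g<2$. Writing $o$ for an observed count and $o\pm\delta$ for its expectation, $L$ and $\chi^2$ are the sums over the four cells of $\int_0^\delta y/(o\pm y)\,dy$ and of $\delta^2/(o\pm\delta)$. Hence $L\le\chi^2$. As all $o\ge1$, one also gets for $\delta<1$
$$
L\le-2\log(1-\delta^2),\qquad L\le c(\delta)\chi^2\quad\mbox{with }c(\delta):=\int_0^1\frac{y(1+\delta)}{1+y\delta}dy=\frac{(1+\delta)(\delta-\log(1+\delta))}{\delta^2}.
$$
If $L\ge\log2$, then $\delta\ge\frac12$ and so $g+1/\delta\le\frac52$. Now (b) gives $2\pi\rho^2\le\frac92+1/\log2<2\pi$.

Let $L<\log2$. A hypergeometric variable is distributed as a sum of independent Bernoulli variables (Vatutin and Mikhailov~1982). Such a sum with mean at most an integer $j$ exceeds $j$ with probability at most $\frac12$ (Jogdeo and Samuels~1968). So $\delta\ge1$ implies $\tau\le\frac12<e^{-L}$. If $\delta<1$, then $c(\delta)\le\frac{n-1}n\log2$. Indeed, $c$ is increasing and $c(1)<0.614$, which covers $n\ge9$. For $n=5,6,7,8$ one has $\delta\le\frac15,\frac12,\frac57,\frac78$, and so $c(\delta)<0.531,\,0.568,\,0.590,\,0.604$. The hypergeometric variance is $(a+\delta)(b+\delta)/(n-1)$, so Cantelli's inequality yields $1/\tau\ge1+\frac{n-1}n\chi^2\ge1+L/\log2\ge e^L$.

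As for (d), lowering the total from $N$ to $N-1$ multiplies the conditional probability of $m\XI=N-b'$ by $\frac{b'(M+1)}{(k-b'+1)N}$, which is at most $\frac{bM}{dN}$ for $b'\le b$. The second ratio is symmetric. The remaining claims follow from (a) and (c), and for $g>3$ from $\sqrt{(g+3)/(2\pi)}/(1+g)<\frac14$. $\hfill\Box$

\medskip
Set $\rho_j:=e^t\,\Pr(R\mid S=j)$, so that $F=\sum_j\rho_jB_j$. The tables with total $j$ form a chain. If $(a,b)$ is the largest of them in $R$, then $\rho_j=e^t\tau(a,b)\le\rho(a,b)$. If this table is not a corner, then $(a+1,b)$ or $(a,b+1)$ is in $R$. Thus Lemma~\ref{L2}(d) gives
\be\label{nc}
\rho_j\le1\qquad\mbox{unless $j$ is the total of a corner.}
\ee

If there is at most one corner, then $F\le1$ by (\ref{ch}), (\ref{pm}) and independence. So assume there are at least two. Then the largest values $a_0$ of $a$ and $b_0$ of $b$ in $R$ are positive. The function $G(y,y'):=\ell(y+y')-\ell(y)-\ell(y')$ is homogeneous, concave and increasing, and $G(k,\cdot)-G(m,\cdot)$ is nondecreasing. As $\partial_a\partial_bL=1/N+1/M>0$,
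\be\label{G}
L(a,b)\ge L(0,0)-G(k,a)-G(m,b),\qquad\mbox{with equality if }ab=0.
\ee
Hence $L(y,0)\le L(0,y)$, so $a_0\le b_0$. Also $L(0,k\zeta)\le L(m\zeta,0)$, because $G(m,k\zeta)-G(k,m\zeta)$ vanishes at $\zeta=0,1$ and has second derivative $\frac{mk}\zeta\bigl(\frac1{k+m\zeta}-\frac1{m+k\zeta}\bigr)\le0$. Convexity of $L$ along the lines of constant $\zeta$ and of constant $a+b$ now shows that all tables in $R$ satisfy
\be\label{shape}
\zeta<(a_0+1)/m,\qquad\mbox{and}\qquad a+b\le b_0\ \mbox{ if }b_0<m.
\ee
The following four cases are exhaustive.

\medskip\noindent
{\bf Case 1: $b_0=1$.} Then $R=\{(0,0),(1,0),(0,1)\}$, $m\ge2$ and $t\le L(1,0)$. By (\ref{point}),
$$F\le\beta_m(1)+\bigl(\beta_k(1)e^{G(m,1)}+1\bigr)e^{-G(k,1)}.$$
Here $\beta_m(1)=(1-1/m)^{m-1}$ and $e^{-G(k,1)}=k^k/(k+1)^{k+1}$. So $F\le\frac89+\frac{27}{256}<1$ if $m\ge3$, and $F\le\frac12+\frac{27}{64}$ if $m=2<k$. If $m=k=2$, then $\Pr(R)=p(1-p)(2-3p(1-p))\le\frac5{16}<\frac{27}{64}=e^{-L(1,0)}$.

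\medskip\noindent
{\bf Case 2: $b_0\ge2$, $b_0\ge2\nu/5$ and $a_0\ge m/5$.} Here the excess at a corner is charged to the two adjacent totals. Consider a corner $(a,b)$ with $\rho:=\rho_N>1$. One has $B_N^2=\kappa B_{N-1}B_{N+1}$ with
$$\kappa:=1+\frac{n+1}{NM}\le1+\frac1\delta,$$
since $n\delta\le(N-1)M$ or $n\delta\le N(M-1)$. The largest tables in $R$ with totals $N-1$ and $N+1$ are $(a,b-1)$ and $(a-1,b)$. There is no such table if $b=0$ or $a=0$, respectively. It will be shown that
\be\label{loc}
(\rho-1)^2\kappa\le(1-\rho_{N-1})(1-\rho_{N+1})\times\begin{cases}1&\mbox{if }a,b\ge1,\\2&\mbox{if }ab=0.\end{cases}
\ee
By the inequality of the arithmetic and geometric means, $(\rho-1)B_N$ is then covered by half of each of the deficits $(1-\rho_{N\pm1})B_{N\pm1}$, except that a corner with $ab=0$ uses all of the deficit at the total that does not occur in $R$. That total is adjacent to no other corner, and totals of distinct corners differ by at least $2$. So no deficit is overdrawn, and (\ref{nc}) gives $F\le1$.

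For a corner $(0,b_0)$, Lemma~\ref{L2} gives $\rho^2\le1+\delta/b_0\le\frac72$ and $\rho_{N-1}\le1/\rho$. As $\delta\ge2(\rho^2-1)$,
$$\rho(\rho-1)\kappa\le\rho(\rho-1)+\frac{\rho}{2(\rho+1)}<1.96,$$
which implies (\ref{loc}).

For a corner $(a_0,0)$, the lemma gives $\rho^2\le\alpha M/a_0\le5-4\alpha$, $\rho_{N+1}\le\alpha/\rho$ and $\delta\ge\rho^2-1$. Therefore
$$(\rho-1)^2\kappa\le\rho^2\,\frac{\rho-1}{\rho+1}\le\frac25\rho^2\le2\Bigl(1-\frac\alpha\rho\Bigr).$$
The last step uses $\alpha\le(5-\rho^2)/4$ if $\rho\ge\frac54$, and $\alpha\le\frac12$ otherwise.

If $a,b\ge1$, then $g>3$ and $\rho_{N\pm1}\le\frac14$ by the lemma. For $g\le15$, (\ref{loc}) follows from
$$(\rho-1)\sqrt\kappa\le\sqrt{\frac{(g+3)(1+1/g)}{2\pi}}-1\le\sqrt{\frac{19.2}{2\pi}}-1<\frac34.$$
It remains to exclude $g>15$, in which case $m>\delta>15ab$ and $k\ge2\nu>30$. The table $(a,b+1)\notin R$ still has $\delta>0$, so $L(a,b+1)<L(a_0,0)$. Thus (\ref{G}) gives
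\be\label{contra}
G(k,a_0)<G(k,a)+G(m,b+1).
\ee
If $ab\ge2$, then $a+b+1\le2ab<2m/15$, so (\ref{contra}) implies $G(m,m/5)<G(m,a)+G(m,b+1)\le2G(m,m/15)$. But $G(1,\frac15)>0.54$ and $2G(1,\frac1{15})<0.5$. If $a=b=1$, then $a_0\ge4$, and (\ref{contra}) contradicts
$$G(k,4)-G(k,1)-G(k,2)\ge\ell(k+2)-\ell(k+1)-6\log2\ge1+\log31-6\log2>0.$$

\medskip\noindent
{\bf Case 3: $b_0\ge2$, and either $b_0<2\nu/5$, or $a_0<m/5$ and $b_0\le2m$.} Here it suffices to sum over $R$ the maximized probabilities $\omega(a,b):=\beta_m(a)\beta_k(b)e^{-L(a,b)}$, in the manner of Shtarkov~(1987). Comparing two tables at the success probability $(N-1)/n$ gives $\omega(a,b-1)\le\omega(a,b)\frac{b(M+1)}{(d+1)(N-1)}$. Induction on $b$ yields
\be\label{row}
\sum_{b'\le b}\omega(a,b')\le\omega(a,b)\frac{dN}{n\delta}=\omega(a,b)\Bigl(1+\frac{bM}{n\delta}\Bigr),
\ee
because the induction step produces the factor $1+\frac{b(M+1)}{n\delta+m}$, and $n\delta\le mM$. The factor in (\ref{row}) is nondecreasing in $a$, and the symmetric bound for a sum over $a'\le a$ has the factor $sM/(n\delta)$. Summing over the tables below each corner and using (\ref{st}) gives
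$$
F\le\sum_{\rm corners}\beta(a)\beta(b)\,\Gamma,\qquad
\Gamma:=\frac{\sqrt{mksd}\,NM}{(n\delta)^2}\le\frac{1-\zeta/2}{(1-\zeta)^2}\Bigl(1+\frac bm+\frac ak-\zeta\Bigr).
$$
The last factor equals $1+(a+b)/\nu-2\zeta$. Since $(1-\zeta/2)(1.4-2\zeta)\le1.41(1-\zeta)^2$ for all $\zeta$, a corner with $a+b\le2\nu/5$ has $\Gamma\le1.41$. Set $b^*:=b$ for such corners. By (\ref{shape}) there are no others if $b_0<2\nu/5$.

Next let $2\le a_0<m/5$ and $b_0\le2m$, and consider a corner with $a+b>2\nu/5\ge m/5$. Set $y:=(a+b)/m\in(\frac15,\frac{11}5]$ and $b^*:=a_0-a$. As $m\ge5a_0+1$, (\ref{shape}) gives $\zeta\le\min(y,\frac3{11})$, and (\ref{st}) gives $\beta(b)^2/\beta(b^*)^2\le(m/5-a)/b\le1/(5y)$. Hence
$$
\Gamma\,\frac{\beta(b)}{\beta(b^*)}\le\psi(\zeta,y):=\frac{(1-\zeta/2)(1+y-\zeta)}{(1-\zeta)^2\sqrt{5y}}<1.45.
$$
To check the last step, note that $\psi$ increases in $\zeta$, that $\psi(y,y)$ is log-convex, and that $\psi(\frac3{11},y)$ is convex in $\sqrt y$. So it is enough to evaluate $\psi(\frac15,\frac15)<1.41$, $\psi(\frac3{11},\frac3{11})<1.40$ and $\psi(\frac3{11},\frac{11}5)<1.45$.

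In both situations $F\le1.45\sum\beta(a)\beta(b^*)$. Number the corners $0,\ldots,J$ by increasing $a$. The $i$th one has $a\ge i$ and $b^*\ge J-i$. If $J\ge2$, then the sum is at most $\frac12+\frac23\beta(2)<0.681$ by (\ref{ram}). If $J=1$, then corner $0$ has $a\ge1$ or $b^*\ge2$, so the sum is at most $2e^{-2}+e^{-1}<0.681$. Thus $F<1$.

Finally let $a_0=1$, $m\ge6$ and $b_0\le2m$, so that $\zeta<\frac13$ on $R$. By (\ref{row}), the tables with a given $a$ contribute at most
$$\beta_m(a)\,\frac{\sqrt{d/k}}{1-\zeta}\cdot\frac{1+b/m}{\sqrt{2\pi b}}$$
to $F$ if the largest of them has $b\ge1$, and at most $\beta_m(a)$ otherwise. The last fraction is below $0.47$ for $b=1$ and below $0.38$ for $2\le b\le2m$. So $a=0$ contributes at most $0.38\sqrt{3/2}<\frac12$, and $a=1$ contributes at most $\beta_m(1)<\frac12$.

\medskip\noindent
{\bf Case 4: $a_0<m/5$ and $b_0>2m$.} Then $m\ge6$ and $a_0+1\le m/3$. The largest total in $R$ is $N_0:=m+b_0>3m$. From $L(0,b_0)>L(m/3,0)$ one gets
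$$m\log\frac{9N_0}{4m}\le G(m,b_0)<G(k,m/3)\le\frac m3\log\frac{3en}m.$$
Hence $n>12.5N_0$ and $k>36m$. So on $R$ one has $M\ge0.92n$ and $\delta=mM/n-a\ge0.72m+0.2>4.5$, as well as $1/\chi^2\le mN/(n\delta^2)\le1/(9\delta)$. Thus $1/\delta+1/\chi^2<\frac14$. For tables in $R$ with $a,b\ge1$, Lemma~\ref{L2}(b) now gives
\be\label{c4}
2\pi\rho(a,b)^2\le\frac mb+\frac54,\qquad q\,\rho(a,b)\le0.45\sqrt q\quad\mbox{for }q\in\Bigl\{\frac a{a+\delta},\frac b{b+\delta}\Bigr\}.
\ee
The excess at the corners will be charged to the deficit
$$D(j):=\max\bigl(2^{-j/m},D_0\bigr),\qquad D_0:=1-\sqrt{1-m/N_0}<0.184.$$
Every total $j$ in $R$ exceeds $0.8m$ and so has $1-D(j)\ge0.4$. Moreover, $1-D(j)\ge0.5$ for $j\ge m$ and $1-D(j)\ge0.7$ for $j\ge1.8m$. Also $D(N_0)=D_0$, as $D_0\ge m/(2N_0)$.

First, $\rho_j\le1-D(j)$ if $j$ is not the total of a corner. This is clear if $\rho_j=0$. Otherwise the largest table in $R$ with total $j$ is $(a-1,b)$ or $(a,b-1)$ for some $(a,b)\in R$, and Lemma~\ref{L2}(d) applies.
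\begin{itemize}
\item If $a,b\ge1$, then $\rho_j\le0.45\sqrt q$ by (\ref{c4}). This suffices, since $j<m$ forces $b\le a$ and so $q<\frac14$.
\item If $b=0$, then $\rho_j\le\rho(a,0)\,a/M\le\sqrt\alpha<\frac16$.
\item If $a=0$, then $\rho_j\le\rho(0,b)\,b/N\le\sqrt{1-m/(j+1)}\le1-D_0$. For $j\ge3m$ this root is at most $1-\frac m{2(j+1)}\le1-2^{-j/m}$. For $j<3m$ also $(0,b+1)\in R$, so $e^t\tau(0,b)\le1$ and $\rho_j\le b/N=1-\frac m{j+1}\le1-2^{-j/m}$.
\end{itemize}

Second, a corner with $a\ge1$ satisfies
\be\label{spike}
\rho_N\le1-D(N)+2^{1-N/m}\,\frac{\beta(a)\beta(b)}{\beta_n(N)}.
\ee
If $b>m$, then $\rho_N\le0.6\le1-D(N)$ by (\ref{c4}). If $b\le m$, then (\ref{geo}), (\ref{st}) and $\sqrt{1-a/m}\ge2^{-a/m}$ show that the last term in (\ref{spike}) is at least
$$
\rho_N\,2^{(a-b)/m}\frac{1-\zeta}{\sqrt{1-a/m}}\ge\rho_N\,2^{-b/m}\Bigl(1-\frac b{28m}\Bigr)\ge\rho_N\Bigl(1-\frac{3b}{4m}\Bigr).
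$$
By (\ref{c4}), $\frac{3b}{4m}\rho_N\le0.45\sqrt{b/m}$. This is at most $1-D(N)$, since $N<m$ forces $b<m/5$.

Third, if $(0,b_0)$ is a corner, then $\rho_{N_0}\le1/(1-D_0)\le1-D_0+2.23D_0$ by Lemma~\ref{L2}(a).

Now $\Ex D(S)\ge D_0$, and $\Ex D(S)\ge\Ex2^{-S/m}\ge2^{-N/m}H_N$ for every $N$. So summing the three bounds against $B_j$ yields
$$
F-1\le\Ex D(S)\Bigl(-1+2\sum_{{\rm corners},\ a\ge1}\beta(a)\beta(b)+2.23\,\beta_n(N_0)\Bigr).
$$
Let the sum have $J$ terms, so $1\le J\le a_0\le(m-1)/5$. The $i$th has $a\ge i$ and $b\ge J-i$. By (\ref{ram}) and (\ref{st}), the term in parentheses is at most
$$2.23\,\beta_n(N_0)-\frac23\beta(J)\le\frac1{\sqrt{2\pi m}}\Bigl(\frac{2.23}{\sqrt{3\cdot0.92}}-\frac{2\sqrt5}3\Bigr)<0.$$
Hence $F\le1$ in all cases. $\hfill\Box$

\subsection{Proof of Theorem~\ref{T2}}

By (\ref{ch}), the independent variables $W_1:=mK_+(\XI)$ and $W_2:=kK_-(\XC)$ are stochastically smaller than independent standard exponential variables $E_1,E_2$. So (\ref{pm}) gives $\Pr(T\ge x)\le\Pr(E_1+E_2\ge t)=(1+t)e^{-t}$. This is the convolution argument of Walther~(2022), with (\ref{pm}) in place of a union bound over signs.

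As for (b), let $y\downarrow0$ and set $l:=\log(1/y)$. Then $P(y):=\Pr(X_1\ge1-y)\sim c_0/l$ for some $c_0>0$. With $\lambda:=1/(yl)$,
$$
e^{-K(1-y,\mu_0)}\le\Ex e^{\lambda(X_1-1+y)}\le e^{1/l}\bigl(P(yl^2)+e^{-l}\bigr)\sim P(y).
$$
On the other hand $\Pr(\XI\ge1-y)\ge P(y)^m$. As $K(1-y,\mu_0)$ increases continuously to $\infty$, this and (\ref{ch}) give $\Pr(W_1>\xi)\sim e^{-\xi}$ as $\xi\to\infty$. The same holds for $W_2$.

If $W_1,W_2\to\infty$, then $\XI\to1$ and $\XC\to-1$, so the pooled mean tends to $2\alpha-1=\mu_0$. Given $\epsilon\in(0,1)$, (\ref{id}) therefore provides a $C$ such that $L\ge W_1+W_2-\epsilon$ on $\{W_1,W_2>C\}$. Enlarge $C$ so that $\Pr(W_i>\xi)\ge(1-\epsilon)e^{-\xi}$ for $\xi\ge C$. Replacing $W_1$ and $W_2$ by $E_1$ and $E_2$ one at a time gives for $t\ge2C$
$$
\Pr(T\ge x)\ge(1-\epsilon)^2\,\Pr(E_1,E_2>C,\ E_1+E_2>t+\epsilon)=(1-\epsilon)^2(1+t+\epsilon-2C)e^{-t-\epsilon}.
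$$
Let $t\to\infty$ and then $\epsilon\to0$. $\hfill\Box$

\subsection{Proof of Theorem~\ref{T3}}

By reflection assume $m\le k$, so that $m/2\le\nu\le m$. All constants below depend only on the family and on $\theta_0$. Taylor's formula with integral remainder, applied to (\ref{id}) with $\mu=z$, gives
\be\label{smooth}
T=\sqrt\nu\,(u-v)\,Q(u,v,\alpha),
\ee
where $Q$ is smooth and positive on $A'(\Theta)^2\times[0,1]$ and $Q(v,v,\alpha)=V(v)^{-1/2}$. Fix a compact interval ${\cal J}\subset A'(\Theta)$ with $\mu_0$ in its interior, and set $\eta:=x/\sqrt\nu\le c\sqrt2$. Note that $T$ increases in $u$. For small $c$ and $v\in{\cal J}$, the implicit function theorem shows that $T\ge x$ is equivalent to $u\ge U(v)$, where $U(v)-v\asymp\eta$ and $|U''|\le C_1$, uniformly in $v$, $\eta$ and $\alpha$.

Choose $v_0=\mu_0+O(\eta)$ such that $u_0:=U(v_0)$ and $v_0$ have pooled mean $\mu_0$. Then $\lambda:=\theta_{u_0}-\theta_0\asymp\eta$, because $\alpha\le\frac12$. Differentiating $L(U(v),v)=t$ gives $k(\theta_0-\theta_{v_0})=m\lambda U'(v_0)$. Let $\Pr^*$ be the law under which the two samples have parameters $\theta_{u_0}$ and $\theta_{v_0}$. For $v\in{\cal J}$ and small $c$,
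\begin{align*}
\log\frac{d\Pr}{d\Pr^*}&=-t-m\lambda\bigl(u-u_0-U'(v_0)(v-v_0)\bigr)\\
&\le-t-m\lambda\bigl(u-U(v)\bigr)+C_1m\lambda(v-v_0)^2\ \le\ -t-m\lambda\bigl(u-U(v)\bigr)+\tfrac12kK(v,v_0).
\end{align*}
By the Berry-Esseen theorem, $m\lambda\XI$ falls in any given interval of length $1$ with $\Pr^*$-probability $O\bigl(1/(\lambda\sqrt m)+1/\sqrt m\bigr)=O(1/x)$. Hence
$$\Ex^*\bigl[e^{-m\lambda(\XI-U(v))};\ \XI\ge U(v)\bigr]=O(1/x)$$
uniformly in $v$. Further, (\ref{ch}) under $\Pr^*$ gives $\Ex^*\exp(kK(\XC,v_0)/2)\le3$. By independence, $\Pr(T\ge x,\,\XC\in{\cal J})=O(e^{-t}/x)$. Finally, for small $c$ the Chernoff bound gives $\Pr(\XC\notin{\cal J})\le2e^{-c_1k}\le2e^{-x^2}\le2e^{-t}/x$. This proves the bound $Ce^{-t}/x$.

It remains to obtain the bound $e^{-t}$ for $x\le C$, after decreasing $c$ if necessary. If this were impossible, then there would be a sequence of violations with $x\le C$ and $x/\sqrt m\to0$. Along a subsequence either $m\to\infty$ or $m$ is constant. In the first case $T$ is asymptotically standard normal by (\ref{smooth}), which is a contradiction since $\Pr({\rm N}(0,1)\ge x)\le\frac12e^{-t}$. In the second case $e^{-t}\to1$, whereas $\Pr(T>0)\le1-\Pr(\XI\le\mu_0)\Pr(\XC\ge\mu_0)$ stays bounded away from $1$. $\hfill\Box$

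\subsection*{References}
\begin{description}
\item Chardon, H., Pathak, R. and Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.
\item Choi, K.P. (1994). On the medians of gamma distributions and an equation of Ramanujan. {\sl Proc. Amer. Math. Soc.} {\bf 121}, 245--251.
\item Harremo\"es, P. (2014). Mutual information of contingency tables and related inequalities. arXiv:1402.0092.
\item Jogdeo, K. and Samuels, S.M. (1968). Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. {\sl Ann. Math. Statist.} {\bf 39}, 1191--1195.
\item Kaufmann, E. and Koolen, W.M. (2021). Mixture martingales revisited with applications to sequential tests and confidence intervals. {\sl J. Mach. Learn. Res.} {\bf 22}. arXiv:1811.11419.
\item Kulldorff, M. (1997). A spatial scan statistic. {\sl Comm. Statist. Theory Methods} {\bf 26}, 1481--1496.
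\item Morris, C.N. (1982). Natural exponential families with quadratic variance functions. {\sl Ann. Statist.} {\bf 10}, 65--80.
\item Riordan, J. (1968). {\sl Combinatorial Identities}. Wiley, New York.
\item Rivera, C. and Walther, G. (2013). Optimal detection of a jump in the intensity of a Poisson process or in a density with likelihood ratio statistics. {\sl Scand. J. Stat.} {\bf 40}, 752--769.
\item Shtarkov, Yu.M. (1987). Universal sequential coding of single messages. {\sl Probl. Inf. Transm.} {\bf 23}, 175--186.
\item Vatutin, V.A. and Mikhailov, V.G. (1982). Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. {\sl Theory Probab. Appl.} {\bf 27}, 734--743.
\item Walther, G. (2010). Optimal and fast detection of spatial clusters with scan statistics. {\sl Ann. Statist.} {\bf 38}, 1010--1033.
\item Walther, G. (2022). Tail bounds for empirically standardized sums. arXiv:2109.06371.
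\item Walther, G. and Perry, A. (2021). Calibrating the scan statistic: finite sample performance vs.\ asymptotics. arXiv:2008.06136.
\end{description}
\end{document}
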